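\documentclass[nofootinbib,onecolumn,prd,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{mydef}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{All Shift Symmetries of Curvature Actions for Affine Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all shifts of the affine connection that are symmetries of a Metric-Affine action built from the metric and the curvature. The Lagrangian is any smooth function of these tensors, parity violation is allowed, and spacetime is Lorentzian of any dimension $n\geq3$. The shift may be a single tensor field, and the action may change by a surface term. We prove that exactly nine types of symmetry group occur for $n\geq4$, and six for $n=3$. In particular, if one symmetry fails to be projective at one point, then up to a topological term the Lagrangian depends only on the homothetic curvature and on the totally antisymmetric part of the Riemann tensor. This extends to all orders in curvature, and to all shifts, the results known for vectorial transformations of quadratic actions. We then classify the invariant actions that contain in addition an arbitrary potential for torsion and non-metricity. Finally, we list all connection-independent linear constraints that the identities of a curvature action can place on the hypermomentum.
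\end{abstract}

\maketitle

\section{Introduction}

In Metric-Affine Gravity (MAG) the connection is a field in its own right, and it can be transformed while the metric is held fixed \cite{hehl}. The best known instance is the projective transformation, which preserves the Ricci scalar. Symmetries of this kind restrict the gravitational couplings, and their Noether identities restrict the hypermomentum of matter. One would therefore like to know which of them are possible, and which actions possess them.

Iosifidis \cite{ios} gave a general test. An action is invariant under all shifts $\Gamma\to\Gamma+N$ with $N$ of a prescribed algebraic type iff the corresponding part of its $\Gamma$-variation vanishes identically. He applied it to the action quadratic in torsion and non-metricity, extending \cite{ioskoi}. Once the Lagrangian depends nonlinearly on the curvature, the test becomes a system of differential equations for the Lagrangian, which still has to be solved.

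Solutions are known for particular actions and particular shifts. Percacci and Sezgin \cite{ps} treated the three basic vectorial transformations of the 28-parameter quadratic action, and found that the two non-projective ones remove every curvature-squared term. Related analyses appear in \cite{bmp,smz,fgj}, and the Einstein-Hilbert action acquires a larger symmetry when a suitable non-metricity term is added \cite{gpm}. Iosifidis and Ravera \cite{iosrav} observed that the Holst term is invariant under totally symmetric shifts. Closest to the present work, Barker and Zell \cite{bz} studied vectorial symmetries of quadratic actions in four dimensions. They found an \textit{extended projective} symmetry, which allows the square of the Holst term, and an \textit{iso-Weyl} symmetry, which allows the square of the homothetic curvature. They conjectured that no other vectorial symmetry gives consistent new particles.

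Here we solve the problem for every smooth Lagrangian $\psi(g,\mathrm{Riemann})$, every shift that does not depend on the connection, and every $n\geq3$. The shift need not contain arbitrary functions, so algebraic, differential and rigid transformations are covered at once. The invariance properties of the Holst term and of the homothetic curvature are known from the works just quoted. What we prove is the converse: apart from topological terms, functions of these two tensors are the only curvature Lagrangians with a non-projective shift symmetry.

Sections II and III fix the geometry and decompose the possible shifts, and Section IV collects the definitions. In Section V we state and prove the Theorem and draw three corollaries. Section VI applies it to actions with a potential for torsion and non-metricity, and to the matter sector. Section VII discusses the scope of the result.

\section{Geometrical Objects}

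Spacetime is an oriented and time-oriented Lorentzian manifold of dimension $n\geq3$. We use the conventions of \cite{ios}, in which the last index of $\Gamma^{\lambda}{}_{\mu\nu}$ is the derivative index. In an orthonormal frame the connection is a one-form $\omega$ with values in $\gl=\gl(n,\mathbb{R})$. Its curvature
\beq
F=d\omega+\omega\wedge\omega
\eeq
has components $R^{a}{}_{bcd}$. Let $V$ be Minkowski vector space and $\Lambda^{j}$ the space of $j$-forms on it. The curvature takes values in
\beq
\cK=\gl\otimes\Lambda^{2},
\eeq
and at a given point $\omega$ and $F$ can be prescribed independently. We shall need three parts of the curvature,
\beq
\hat R=\tr F,\qquad F_{0}=F-\tfrac1n\hat R\,\id,\qquad H_{abcd}=R_{[abcd]} .
\eeq
The first is the homothetic curvature, and we write $\hat R^{2}=\hat R_{ab}\hat R^{ab}$. The last vanishes for $n=3$ and is dual to the Holst pseudoscalar for $n=4$.

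Torsion and non-metricity are together equivalent to the distortion $L=\omega-\tilde\omega$, where a tilde refers to the Levi-Civita connection. In terms of it
\beq
F=\tilde F+\tilde DL+L\wedge L. \label{post}
\eeq
By the Lorentz group we always mean its identity component, so invariant functions may involve the Levi-Civita tensor.

\section{Shifts of the Affine Connection}

We regard the tensor in a shift
\beq
\Gamma^{\lambda}{}_{\mu\nu}\longrightarrow\Gamma^{\lambda}{}_{\mu\nu}+N^{\lambda}{}_{\mu\nu}
\eeq
as a matrix-valued one-form. For $x\in V$, the matrix $N^{a}{}_{bc}x^{c}$ is denoted by $N_{x}$. We split
\beq
N=N_{0}+\xi\,\id,\qquad \tr N_{0}=0 .
\eeq
The shift is \textbf{projective} if $N_{0}=0$. With $[\omega,N]=\omega\wedge N+N\wedge\omega$, the curvature changes by
\beq
C=dN+N\wedge N+[\omega,N]=\tilde DN+N\wedge N+[L,N]. \label{C}
\eeq
A projective shift has $C=d\xi\,\id$, so it preserves $F_{0}$ and $H$. A traceless shift preserves $\hat R$. If $N_{abc}$ is totally symmetric, every term of the last expression in (\ref{C}) contains a symmetric pair of free indices, so $H$ is preserved. We let $\Sigma\subset\sll\otimes\Lambda^{1}$ be the space of the parts $N_{0}$ of totally symmetric tensors.

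We now recall the Lorentz decomposition of $\sll\otimes\Lambda^{1}$, identified with the rank-three tensors modulo projective ones \cite{hehl,fh}. Every invariant subspace is a sum of irreducible pieces of the following types.

The \textbf{vectorial} pieces consist of the tensors
\beq
N_{abc}=\alpha\,\zeta_{a}g_{bc}+\beta\,\zeta_{b}g_{ac}+\sigma\,\epsilon_{abcd}\zeta^{d},\qquad \zeta\in V, \label{vec}
\eeq
for a fixed nonzero real triple $(\alpha,\beta,\sigma)$, with $\sigma=0$ unless $n=4$.

The other pieces are \textbf{totally traceless}. They lie in the space $\cS$ of symmetric tensors, in the space $\cM$ of tensors of mixed symmetry, or in $\Lambda^{3}$. The space $\Lambda^{3}$ is counted as vectorial for $n=4$ and splits into two halves for $n=6$. The space $\cM$ is the product of a Lorentz representation and the two-dimensional representation of the index permutations. For $n=4$ its complexification has two conjugate summands, on which all antisymmetrized index pairs are respectively self-dual and anti-self-dual. Note that $\Sigma$ is the sum of $\cS$ and the vectorial piece $(1,1,0)$.

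Convenient complex representatives of the totally traceless pieces are
\beq
T(\zeta,s)_{abc}=\alpha\,\zeta_{a}s_{bc}+\beta\,\zeta_{b}s_{ac}+\gamma\,\zeta_{c}s_{ab}, \label{T}
\eeq
where $s$ is traceless and orthogonal to $\zeta$. For $\Lambda^{3}$, $s$ is antisymmetric and $(\alpha,\beta,\gamma)=(1,-1,1)$. For $\cS$, $s$ is symmetric and $(\alpha,\beta,\gamma)=(1,1,1)$. For a piece of $\cM$, $s$ is symmetric and $(\alpha,\beta,\gamma)$ is a nonzero triple with sum zero, which labels the piece. When $n=4$ we only use $s=w\otimes w$ for $\cM$, with $\zeta,w$ spanning a self-dual null plane.

\section{Definitions used for the Theorem}

A \textit{curvature Lagrangian} is a smooth Lorentz invariant function $\psi$ on $\cK$. Its action and $\Gamma$-variation are
\beq
J[g,\Gamma]=\int d^{n}x\sqrt{-g}\,\psi(F),\qquad \Psi_{\lambda}{}^{\mu\nu}=\frac{\delta J}{\delta\Gamma^{\lambda}{}_{\mu\nu}} . \label{J}
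\eeq
We identify scalars with $n$-forms by means of the volume form. A Lagrangian is \textit{null} if its $\Gamma$-variation vanishes identically.

\begin{mydef}
Fix a metric $g$. A smooth tensor field $N$ is a shift symmetry of $\psi$ if
\beq
\Psi[g,\Gamma+N]=\Psi[g,\Gamma]\qquad\text{for all }\Gamma .
\eeq
These fields form an additive group $G(\psi,g)$.
\end{mydef}
This holds whenever the shift changes the action by a surface term, or by any term independent of $\Gamma$.

\begin{mydef}
Let $\cP^{m,j}$ be the space of homogeneous polynomials $z(Y)$ of degree $m$ in $Y\in\gl$, with values in $\Lambda^{j}$. It is zero for $j<0$. Substituting the two-forms $F^{a}{}_{b}$ for the entries of $Y$ gives a $(2m+j)$-form $z(F)$. For $M\in\gl$ and $a=a_{c}dx^{c}\in\gl\otimes\Lambda^{1}$ we set
\beq
(M\cdot z)(Y)=-\partial_{[M,Y]}z(Y),\qquad \iota_{a}z=dx^{c}\wedge\partial_{a_{c}}z,
\eeq
where $\partial_{X}$ is the derivative in the direction $X$.
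\end{mydef}
The action of $M$ affects matrix indices only, and
\beq
M\cdot(\partial_{X}z)=\partial_{X}(M\cdot z)+\partial_{[M,X]}z . \label{leib}
\eeq
We shall often use the following \textit{cancellation rule}. Suppose $l+2m+j=n$ and $\eta_{1}\wedge\dots\wedge\eta_{l}\wedge z(F)=0$ for all $F$ and all one-forms $\eta_{i}$. Then $z=0$. This follows by polarizing in $F$, since products of one-forms span $\Lambda^{n-j}$.

\begin{mydef}
A topological term is an $n$-form $\chi(F)$, where $\chi\in\cP^{n/2,0}$ is invariant under conjugation. For odd $n$ it is zero. We write $\psi\simeq\psi'$ if $\psi-\psi'$ is a topological term.
\end{mydef}
Topological terms are null, by the Chern-Weil formula.

\textbf{Example.} For $n=4$ they are the combinations of $\tr(F\wedge F)$ and $\hat R\wedge\hat R$. The Gauss-Bonnet term is not among them, in agreement with \cite{jjc}.

\begin{mydef}
For a Lorentz invariant subspace $W\subset\sll\otimes\Lambda^{1}$, let $K_{W}\subset\cK$ be the span of all $[\omega,N]$ with $\omega\in\gl\otimes\Lambda^{1}$ and $N\in W$. Equivalently, it is the span of all $\eta\wedge[M,N]$ with $\eta\in\Lambda^{1}$, $M\in\gl$ and $N\in W$.
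\end{mydef}

\section{The Theorem}

\begin{theorem}
Let $n\geq3$, let $\psi$ be a curvature Lagrangian and let $g$ be any Lorentzian metric. Then $N=N_{0}+\xi\id$ is a shift symmetry iff $N_{0}$ and $\xi\id$ are shift symmetries separately. The admissible traceless parts are:
\begin{enumerate}
\item[(A1)] all $N_{0}$, if $\psi\simeq f(\hat R)$;
\item[(A2)] all $N_{0}$ with values in $\Sigma$, if $\psi\simeq f(\hat R,H)$ and (A1) does not apply;
\item[(A3)] only $N_{0}=0$, in all other cases.
\end{enumerate}
The admissible projective parts are:
\begin{enumerate}
\item[(B1)] all $\xi$, if $\psi\simeq f(F_{0})$;
\item[(B2)] the solutions of $d{*d\xi}=0$, if $\psi\simeq f(F_{0})+c\hat R^{2}$ with a constant $c\neq0$;
\item[(B3)] the closed one-forms, in all other cases.
\end{enumerate}
In each line $f$ is some smooth Lorentz invariant function. All nine combinations occur for $n\geq4$. For $n=3$ the six without (A2) occur.
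\end{theorem}

The proof uses four lemmas. The first describes null Lagrangians. The second finds the parts of the curvature that a shift leaves unchanged. The last two show that allowing a surface term produces nothing new except topological terms.

\subsection{Null Lagrangians}

Let $\cE$ be the space of functions on $\cK$ spanned by all $z(F)$ with $z\in\cP^{m,n-2m}$, $m\geq0$. It is finite dimensional, and it is preserved by translations and Lorentz transformations of $\cK$. Part (a) below is known in the calculus of variations \cite{sil}, and the use of Lie algebra cohomology in (b) and (c) is familiar from gauge theory \cite{bbh}. We include the proofs. Capital indices refer to a basis $t_{I}$ of $\gl$.

\begin{lemma}\label{null}
(a) If $\Phi(x,\omega,F)$ is null, then $\Phi(x,\omega,\cdot)\in\cE$ for all $x$ and $\omega$.

(b) A null Lagrangian on $V$ that depends only on $F$ and is homogeneous of degree $m\geq1$ equals $z(F)$, where $z\in\cP^{m,n-2m}$ and $M\cdot z=0$ for all $M$.

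(c) A null Lagrangian on $V$ with constant coefficients, linear in $\omega$ and a homogeneous polynomial of degree $m$ in $F$, equals $\omega^{I}\wedge z_{I}(F)$ with $z_{I}\in\cP^{m,n-2m-1}$. There is $q\in\cP^{m,n-2m-1}$ such that $z_{M}:=M^{I}z_{I}=M\cdot q$ for all $M\in\sll$.
\end{lemma}

\begin{proof}
(a) The terms of the $\Gamma$-variation containing $\partial\partial\omega$ vanish only if $\partial^{2}\Phi/\partial F^{I}_{ab}\partial F^{J}_{cd}$ is antisymmetric in $a,c$. The $m$-th derivative in $F$ is then antisymmetric in all its $2m$ form indices, and vanishes for $2m>n$. Taylor's formula gives the claim.

(b) By (a) the Lagrangian is $z(F)$. The Bianchi identity gives $d[y(F)]=\omega^{I}\wedge(t_{I}\cdot y)(F)$ for any polynomial $y$. Take $\delta\omega=X\eta$, with $X$ a constant matrix and $\eta$ an arbitrary one-form. After an integration by parts and use of (\ref{leib}), the variation is $\eta\wedge\omega^{I}\wedge\partial_{X}(t_{I}\cdot z)(F)$. The cancellation rule and $m\geq1$ give $t_{I}\cdot z=0$.

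(c) Write the Lagrangian as $\omega^{I}_{a}Z^{a}_{I}(F)$. For $m=0$ it is null only if it is zero, so let $m\geq1$. The terms of the $\Gamma$-variation containing $\partial_{(a}\omega_{b)}$ vanish only if $\partial Z^{a}_{I}/\partial F^{J}_{bc}$ is antisymmetric in $a,b,c$. As in (a), this gives the form $\omega^{I}\wedge z_{I}(F)$. The variation with $\delta\omega=X\eta$ is now
\beq
\eta\wedge\Big\{z_{X}+F^{I}\wedge\partial_{X}z_{I}+\tfrac12\,\omega^{I}\wedge\omega^{J}\wedge\partial_{X}\big(t_{I}\cdot z_{J}-t_{J}\cdot z_{I}-z_{[t_{I},t_{J}]}\big)\Big\},
\eeq
with all polynomials evaluated on $F$. The part quadratic in $\omega$ must vanish by itself. By the cancellation rule, $M\mapsto z_{M}$ is a one-cocycle. Whitehead's first lemma states that every one-cocycle of a semisimple Lie algebra with values in a finite dimensional module is a coboundary. This provides $q$.
\end{proof}

\subsection{The invariant parts of the curvature}

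\begin{lemma}\label{inv}
Let $W\neq0$ be a real Lorentz invariant subspace of $\sll\otimes\Lambda^{1}$. Then
\beq
K_{W}=\{\hat R=0,\ H=0\}\quad\text{if }W\subset\Sigma,\qquad K_{W}=\{\hat R=0\}\quad\text{otherwise}.
\eeq
\end{lemma}

\begin{proof}
Section III shows that $K_{W}$ is contained in the stated space. For the converse, introduce the antisymmetric bracket
\beq
\{N,Z\}=[N_{c},Z^{c}]\in\sll ,
\eeq
which ignores projective parts. Let $W'$ be the invariant subspace of all $Z\in\sll\otimes\Lambda^{1}$ with $\{W,Z\}=0$. Use the pairing $\tr(P^{cd}C_{cd})$ on $\sll\otimes\Lambda^{2}$. Then $P$ is orthogonal to $K_{W}$ iff
\beq
P_{abcd}x^{d}\in W'\qquad\text{for all }x\in V. \label{P}
\eeq
We must show that such a $P$ is totally antisymmetric, and that $P=0$ unless $W\subset\Sigma$.

\textit{Step 1: brackets with a vectorial piece.} Let $N$ be given by (\ref{vec}) and let $Z$ be totally traceless. The bracket vanishes for all $\zeta$ iff
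\beq
\beta Z_{eca}-\alpha Z_{aec}+\sigma\big(\epsilon_{ae}{}^{bd}Z_{bcd}+\epsilon_{ce}{}^{bd}Z_{abd}\big)=0 . \label{vt}
\eeq
On $\cS$, and on $\Lambda^{3}$ for $n\neq4$, this says $\alpha=\beta$. On $\cM$ the left side is the operator
\beq
2t+(\beta-t)\tau_{13}-(\alpha+t)\tau_{23},\qquad t=\pm i\sigma,
\eeq
where the $\tau$'s transpose indices and the sign distinguishes the two dual summands for $n=4$. In the two-dimensional representation $\tau_{13}\tau_{23}+\tau_{23}\tau_{13}=-1$. The determinant there is therefore
\beq
3t^{2}-t(\alpha-\beta)-(\alpha^{2}+\alpha\beta+\beta^{2}).
\eeq
Its real part is strictly negative, so (\ref{vt}) has no nonzero solution in $\cM$.

If $Z$ is also vectorial, with primed data, then
\begin{align}
\{N,Z\}_{ab}={}&(\alpha\alpha'+n\alpha\beta'+\beta\beta'+2\sigma\sigma')\zeta_{a}\zeta'_{b}-(\alpha\alpha'+n\alpha'\beta+\beta\beta'+2\sigma\sigma')\zeta'_{a}\zeta_{b}\nonumber\\
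&+(\alpha'\beta-\alpha\beta')(\zeta\cdot\zeta')g_{ab}+\big[\sigma(\alpha'-\beta')+\sigma'(\alpha-\beta)\big]\epsilon_{abcd}\zeta^{c}\zeta'^{d}.
\end{align}
This vanishes identically iff all four coefficients vanish. If $\alpha=\beta$, that forces $\alpha'=\beta'$. If $\alpha\neq\beta$, it forces $(\alpha',\beta',\sigma')\propto(\alpha,\beta,-\sigma)$ and $\alpha^{2}+n\alpha\beta+\beta^{2}=2\sigma^{2}$. The last equation excludes $\alpha+\beta=0$, because $n>2$.

\textit{Step 2: the other brackets for $n\geq4$.} Split the complexified $V$ orthogonally as $V_{1}\oplus V_{2}$, with $\dim V_{1}=2$. For tensors (\ref{T}) with $\zeta,\zeta'\in V_{1}$ and $s,s'$ supported on $V_{2}$,
\beq
\{T,T'\}=s_{ab}s'^{ab}\big(\alpha\beta'\,\zeta\otimes\zeta'-\alpha'\beta\,\zeta'\otimes\zeta\big)+(\zeta\cdot\zeta')\big(\alpha'\beta\,ss'^{T}-\alpha\beta'\,s's^{T}+\gamma\gamma'[s,s']\big). \label{TT}
\eeq
For two pieces of type $\cS$ or $\cM$, take $s=w\otimes w$ and $s'=w'\otimes w'$. Here $\zeta,\zeta',w,w'$ are null and $\zeta\cdot\zeta'=w\cdot w'=1$. For $n=4$ the two null planes are related by a transformation of determinant one, so both can be taken self-dual. The bracket vanishes only if $\alpha\beta'=\alpha'\beta=\gamma\gamma'=0$. This is impossible, since each triple has at most one zero entry.

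For a piece of $\cM$ and a piece of $\Lambda^{3}$, with $n\geq5$, let $T'\neq0$ represent the latter. Choose $\zeta\cdot\zeta'\neq0$ and $s=w\otimes w$, with $w$ null and not an eigenvector of $s'$. The bracket is proportional to $(\gamma-\beta)ss'+(\alpha-\gamma)s's$. The two products are independent and $\alpha,\beta,\gamma$ are not all equal, so it is nonzero. Finally, the first term of (\ref{TT}) shows that no piece of $\Lambda^{3}$ has zero bracket with all of $\Lambda^{3}$.

For $n\geq4$ we have thus found that $(\Lambda^{3})'=\Sigma$, and that every $W\neq0$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $W'$ is a single vectorial piece with $\alpha'+\beta'\neq0$;
\item[(ii)] $W'\subset\Sigma\oplus\Lambda^{3}$.
\end{enumerate}

\textit{Step 3: solution of (\ref{P}).} In case (i), $P_{abcd}x^{d}$ is vectorial with a vector $\zeta(x)$ linear in $x$. Contract with $x^{c}$ and symmetrize in $a,b$. It follows that $(\alpha'+\beta')\zeta_{(a}x_{b)}$ is proportional to $g_{ab}$. Its rank is at most $2<n$, so $\zeta(x)=0$ and $P=0$.

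In case (ii), $P_{[ab]cd}$ is antisymmetric in $a,b,c$ and in $c,d$, so it is a four-form. The part $p_{abcd}=P_{(ab)cd}$ obeys $p_{abcd}-p_{acbd}=g_{ab}y_{cd}-g_{ac}y_{bd}$ for some $y$. Combining the cyclic permutations of $b,c,d$, as for the Christoffel symbols, gives
\beq
p_{abcd}=g_{ab}y_{[cd]}-g_{ac}y_{(bd)}+g_{ad}y_{(bc)} .
\eeq
Antisymmetrizing in $a,b$ and contracting $a$ with $c$ yields $(n-2)y_{(bd)}+g_{bd}y^{e}{}_{e}=0$. Hence $y_{(bd)}=0$. Since $p$ is traceless in $a,b$, we get $p=0$.

So $P$ is a four-form. If $P\neq0$, the contractions of its Lorentz transforms span $\Lambda^{3}$. Indeed, $\Lambda^{3}$ is irreducible for $n\neq6$, and $\Lambda^{4}$ is irreducible for $n=6$. Then $W\subset(\Lambda^{3})'=\Sigma$, which completes the proof for $n\geq4$.

\textit{Step 4: $n=3$.} We may take $W$ irreducible, and must show $P=0$. Let $Z=T(\zeta,w\otimes w)$ be of type $\cS$ or $\cM$, with $w$ null and $\zeta$ a unit vector. Let $N=u\otimes u\otimes u$, with $u$ null and $u\cdot w\neq0$. If $\{N,Z\}=0$, both $Z_{u}u$ and $Z_{u}^{T}u$ are multiples of $u$. They are also orthogonal to $w$, so they vanish. This gives $\alpha=\beta=0$, which is impossible. Together with Step 1, this places $W=\cS$ and all vectorial $W$ under (i) or (ii), where Step 3 applies.

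Next suppose that all $P_{abcd}x^{d}$ are totally traceless and have no totally symmetric part. Write $P_{abcd}=\epsilon_{cde}r_{ab}{}^{e}$. The trace conditions say that $r\in\cS$. The symmetric part of $P_{abcd}x^{d}$ is a multiple of the infinitesimal Lorentz rotation of $r$ about $x$. So $r$ is invariant, and hence zero. This settles $W\subset\cM$.

For $W=\Lambda^{3}$ the matrices $N_{c}$ are Lorentz generators, so the parts of $P$ antisymmetric and symmetric in $a,b$ satisfy (\ref{P}) separately. The first vanishes by Step 1 and the preceding paragraph. The tensors in $\cM$ that are symmetric in $a,b$ have the form $Z_{c}=[N_{c},s]$, with $s$ symmetric and traceless. For them $\{N,Z\}$ is a nonzero multiple of $s$, given by the Casimir operator. The symmetric part of $W'$ therefore lies in $\Sigma$, and Step 3 applies again.
\end{proof}

\subsection{Invariance up to a surface term}

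In this subsection we complexify all spaces. The rank $\rk N$ is that of the map $x\mapsto N_{x}$. It equals the dimension of the space of one-forms $\langle N,X\rangle:=\tr(NX)$, $X\in\sll$.

\begin{lemma}\label{rank}
Let $W\neq0$ be an invariant subspace of $\sll\otimes\Lambda^{1}$.

(a) For $n\geq4$, $W$ contains an element of rank at least $n-2$. It also contains a two-dimensional subspace whose nonzero elements have rank at least $n-3$.

(b) For $n\geq5$, there are a splitting $V=V_{1}\oplus V_{2}$ with $\dim V_{1}=2$ and an element $N\in W$ with the following property. For $x\in V_{2}$, one of the two off-diagonal blocks of $N_{x}$ is $\zeta\otimes sx$ or $sx\otimes\zeta$, where $0\neq\zeta\in V_{1}$ and $s$ is a matrix on $V_{2}$ of rank at least $n-3$.
\end{lemma}

\begin{proof}
For $n=4$, $\dim W\geq2$. If all elements had rank at most one, they would share a matrix factor or a one-form factor. That would give an invariant line in $\sll$ or $\Lambda^{1}$, and there is none.

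For $n\geq5$, use (\ref{vec}) or (\ref{T}) with $\zeta\in V_{1}$ and with $s$ of maximal rank on $V_{2}=V_{1}^{\perp}$. For $x\in V_{2}$,
\beq
N_{x}=\alpha\,\zeta\otimes sx+\beta\,sx\otimes\zeta,\qquad(\alpha,\beta)\neq(0,0),
\eeq
with $s=\id$ in the vectorial case. The rank of $s$ is $n-2$, except for $\Lambda^{3}$ in odd dimension. There it is $n-3$, and the three-form $\zeta\wedge s$ still has rank $n-2$. Varying $\zeta$ gives the two-dimensional subspace.

For a half of $\Lambda^{3}$ in $n=6$, use instead the span of $\zeta_{+}\wedge s_{+}$ and $\zeta_{-}\wedge s_{-}$. Here $\zeta_{\pm}$ span the null lines of $V_{1}$, and $s_{\pm}$ are nondegenerate two-forms on $V_{2}$ of opposite duality. For each nonzero element of this span, $x\mapsto N_{x}$ is injective on $V_{2}$.
\end{proof}

\begin{lemma}\label{wz}
Let $p$ be a Lorentz invariant homogeneous polynomial of degree $k\geq1$ on $\cK$, and let $W\subset\sll\otimes\Lambda^{1}$ be an invariant subspace. Suppose that $\partial_{[\omega,N]}p(F)$ is a null Lagrangian on $V$ for every constant $N\in W$. Then there is a topological term $\chi$, zero unless $n=2k$, such that $p-\chi$ is constant along $K_{W}$.
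\end{lemma}

\begin{proof}
Put $m=k-1$ and $j=n-2m-1$. By Lemma \ref{null}(c) there is $q_{N}\in\cP^{m,j}$ with
\beq
\partial_{\eta\wedge[M,N]}\,p(F)=\eta\wedge(M\cdot q_{N})(F). \label{dp}
\eeq
We choose $q_{N}$ to have no conjugation invariant component. It is then unique, and hence linear and Lorentz covariant in $N$. If $q\equiv0$ we are done. So assume $q\not\equiv0$, which requires $m\geq1$ and $0\leq j\leq n-3$.

Differentiate (\ref{dp}) along $\eta'\wedge[M,N]$. The left side becomes symmetric in $\eta,\eta'$ and the right side antisymmetric. By the cancellation rule,
\beq
\iota_{[M,N]}(M\cdot q_{N})=0\qquad\text{for all }M\in\gl . \label{E}
\eeq
This equation is preserved when $GL(n)$ acts on the matrix indices of $N$ and $q_{N}$ together. We solve it in four steps.

\textit{Step 1: $q_{N}$ contains only the adjoint representation of $GL(n)$.} This is clear for $m=1$. Let $m\geq2$, so that $n\geq5$. Take the splitting of Lemma \ref{rank}(b) and let $h$ be plus or minus the projector on $V_{1}$. It grades $\gl=\gl_{-1}\oplus\gl_{0}\oplus\gl_{1}$. We choose the sign so that the block in that lemma is $\gl_{1}$.

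Let $r$ be the largest eigenvalue of $h$ on the $GL(n)$-module generated by the coefficients of all $q_{N}$. Conjugate a generic pair $(N,q_{N})$ by a generic element of $GL(n)$. Let $a$ be the weight $1$ part of the first entry and $y$ the weight $r$ part of the second. Then
\beq
\rk a\geq n-3>j,\qquad y\neq0,
\eeq
because each condition defines a nonempty Zariski open subset of $GL(n)\times W$. Now conjugate by $t^{h}$ and take the coefficient of $t^{r+1}$ in (\ref{E}). We find
\beq
\iota_{[M,a]}(M\cdot y)=0\qquad\text{for all }M. \label{E2}
\eeq

Suppose $r\geq2$. Setting $M=h$ gives $\iota_{a}y=0$. Acting on this with $M$, and separately polarizing (\ref{E2}) in $M$ and $h$, gives
\beq
\iota_{[M,a]}y+\iota_{a}(M\cdot y)=0,\qquad r\,\iota_{[M,a]}y+\iota_{a}(M\cdot y)=0 .
\eeq
Hence $\iota_{[M,a]}y=0$. Acting with $M$ once more and using (\ref{E2}), we get $\iota_{[M,[M,a]]}y=0$. For $M\in\gl_{-1}$ we have $M^{2}=0$, so this reads $\iota_{MaM}y=0$. Polarize with the rank-one elements $u\otimes v$ and $u'\otimes v'$ of $\gl_{-1}$, and put $X=u'\otimes v$, $X'=u\otimes v'$. The result is
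\beq
\langle a,X\rangle\wedge\partial_{X'}y+\langle a,X'\rangle\wedge\partial_{X}y=0,
\eeq
which extends by linearity to all $X,X'\in\gl_{-1}$.

On $\gl_{-1}$ the expression $\langle a,X\rangle\wedge\partial_{X'}\partial_{X''}y$ is thus antisymmetric in $X,X'$ and symmetric in $X',X''$. It therefore vanishes. A nonzero $j$-form cannot be annihilated by more than $j$ independent one-forms, so $\partial_{X'}\partial_{X''}y=0$. But $y$ has weight $r$, so each of its monomials has degree at least $r$ in the coordinates of $\gl_{-1}$. This contradicts $y\neq0$, and we conclude $r\leq1$.

Let $\lambda_{1}\geq\dots\geq\lambda_{n}$ be the highest weight of a constituent, or of its dual if $h$ is minus the projector. The $\lambda_{i}$ are integers, not all zero, with sum zero and $\lambda_{1}+\lambda_{2}\leq1$. If $\lambda_{2}<0$, the sum would be at most $1-(n-2)<0$. Hence $\lambda=(1,0,\dots,0,-1)$, the adjoint weight.

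\textit{Step 2: an algebraic equation.} Let $\varphi_{i}$ be a basis of the conjugation covariant homogeneous polynomial maps $\gl\to\sll$ of degree $m$. By Step 1,
\beq
q_{N}(Y)=\sum_{i}\tr\big(\varphi_{i}(Y)\rho^{i}_{N}\big),\qquad (M\cdot q_{N})(Y)=\sum_{i}\tr\big(\varphi_{i}(Y)[M,\rho^{i}_{N}]\big),
\eeq
with $\rho^{i}_{N}\in\sll\otimes\Lambda^{j}$ linear and Lorentz covariant in $N$.

Take any basis of $V$, with matrix units $E_{ab}$. Let $Y$ be diagonal with distinct eigenvalues $y_{a}$. By covariance, $\varphi_{i}(Y)$ is diagonal. Its derivative $\varphi_{i}'(Y)$ preserves the diagonal matrices and multiplies $E_{ab}$, $a\neq b$, by
\beq
D^{i}_{ab}=\frac{\varphi_{i}(Y)_{aa}-\varphi_{i}(Y)_{bb}}{y_{a}-y_{b}}=D^{i}_{ba}. \label{D}
\eeq
Insert $M=\operatorname{diag}(\mu_{a})$ in (\ref{E}). The coefficient of $\mu_{1}\mu_{2}$ gives
\beq
\sum_{i}D^{i}_{12}\big(N_{12}\wedge(\rho^{i}_{N})_{21}+N_{21}\wedge(\rho^{i}_{N})_{12}\big)=0,
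\eeq
where the subscripts are matrix indices. The functions $D^{i}_{12}$ are linearly independent. Indeed, a covariant map with $D_{12}\equiv0$ has equal diagonal entries by permutation symmetry, and so vanishes, being traceless. For each $i$ we therefore have
\beq
\langle N,X\rangle\wedge\langle\rho^{i}_{N},X'\rangle+\langle N,X'\rangle\wedge\langle\rho^{i}_{N},X\rangle=0 \label{XX}
\eeq
for $(X,X')=(E_{12},E_{21})$ in every basis. Up to scale, these are all pairs of rank-one nilpotent matrices with $\tr(XX')\neq0$. Such pairs are dense among pairs of rank-one nilpotent matrices, and those matrices span $\sll$. So (\ref{XX}) holds on all of $\sll$. In particular,
\beq
\langle N,X\rangle\wedge\langle\rho^{i}_{N},X\rangle=0\qquad\text{for all }X\in\sll . \label{kos}
\eeq

\textit{Step 3: $n=2k$.} For $j=0$, (\ref{kos}) gives $\rho^{i}=0$, contrary to $q\not\equiv0$. Thus $j\geq1$ and $n\geq4$. In a suitable basis of one-forms, the nonzero components of $\langle N,X\rangle$ are $\rk N$ independent linear functions of $X$. The Koszul complex of multiplication by $\langle N,X\rangle$, on forms polynomial in $X$, is then exact in degrees below $\rk N$. For $\rk N>j$, (\ref{kos}) and homogeneity in $X$ give
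\beq
\rho^{i}_{N}=N\wedge\kappa^{i}_{N},\qquad\kappa^{i}_{N}\in\Lambda^{j-1}. \label{kap}
\eeq
By Lemma \ref{rank}(a) such $N$ are dense in $W$.

The map $\kappa\mapsto N\wedge\kappa$ is injective on $\Lambda^{j-1}$ whenever $\rk N\geq j$. By continuity, (\ref{kap}) holds on this larger open set, where $\kappa^{i}_{N}$ is unique, holomorphic and homogeneous of degree zero. The complement is an algebraic cone. By Lemma \ref{rank}(a) it meets some two-dimensional subspace only at the origin, so its codimension is at least two. Holomorphic functions extend across such sets, and homogeneity then makes $\kappa^{i}$ constant.

Covariance makes $\kappa^{i}$ a Lorentz invariant form of degree $j-1<n$. Since $q\not\equiv0$, this forces $j=1$, that is $n=2k$. We have obtained
\beq
q_{N}(Y)=\tr\big(\varphi(Y)N\big),\qquad\varphi=\sum_{i}\kappa^{i}\varphi_{i}.
\eeq

\textit{Step 4: $\varphi$ is a gradient.} For $X,X'\in\sll$ put
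\beq
\Omega_{Y}(X,X')=\tr\big(X'\,\partial_{X}\varphi(Y)\big)-\tr\big(X\,\partial_{X'}\varphi(Y)\big).
\eeq
For $m=1$, $\varphi$ is a multiple of the traceless part of $Y$, and $\Omega=0$. Let $m\geq2$. For diagonal $Y$ as above, the symmetry of (\ref{D}) shows that $\Omega_{Y}$ depends only on the diagonal parts of its arguments. Equation (\ref{E}) says $\Omega_{Y}([M,N_{c}],[M,N_{d}])=0$. The choices $M=E_{12}+E_{13}$ and $M=E_{21}+E_{31}$ give
\beq
\Omega_{0}\,N_{21}\wedge N_{31}=\Omega_{0}\,N_{12}\wedge N_{13}=0,\qquad\Omega_{0}:=\Omega_{Y}(E_{11}-E_{22},E_{11}-E_{33}).
\eeq
By covariance, $\Omega_{0}$ depends on the eigenvalues of $Y$ and not on the basis. Take $N$ from Lemma \ref{rank}(b), where $s$ has rank at least two. There is a basis adapted to the splitting, with first vector in $V_{1}$ and the next two in $V_{2}$, in which one of the two wedge products is nonzero. So $\Omega_{0}=0$. Permuting the eigenvalues and using density, $\Omega=0$ everywhere.

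Write $Y=Y_{0}+\tau\id$ with $Y_{0}$ traceless. The conjugation invariant polynomial
\beq
\chi(Y)=\int_{0}^{1}\tr\big(Y_{0}\,\varphi(tY_{0}+\tau\id)\big)\,dt
\eeq
then satisfies $\partial_{X}\chi=\tr(X\varphi)$ for $X\in\sll$. Hence $\chi(F)$ obeys (\ref{dp}) with the same right side as $p$, and $p-\chi$ is constant along $K_{W}$. For real $p$ and $W$ we take the real part of $\chi$.
\end{proof}

\subsection{Proof of the Theorem}

\begin{proof}
The listed shifts are symmetries by Section III. In case (B2) one also uses that a projective shift changes $\Psi$ by a multiple of $c\,d{*d\xi}$.

Conversely, let $N=N_{0}+\xi\id$ be a shift symmetry. Let $W$ be the span of the Lorentz transforms of all values of $N_{0}$. Put
\beq
\cT=K_{W}\quad\text{if }d\xi\equiv0,\qquad \cT=K_{W}\oplus\Lambda^{2}\id\quad\text{otherwise}.
\eeq
By Lemma \ref{inv}, the change (\ref{C}) satisfies $C-d\xi\,\id\in K_{W}$. So any function constant along $\cT$ is exactly invariant under $N$.

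\textit{Reduction to a polynomial.} Consider the Lorentz invariant additive group
\beq
\Pi=\{C\in\cK:\ \psi(\cdot+C)-\psi\in\cE\}.
\eeq
The Lagrangian $\psi(F+C)-\psi(F)$, with $C=C(x,\omega)$ given by (\ref{C}), is null. By Lemma \ref{null}(a), every value of $C$ lies in $\Pi$. Subtracting the value at $\omega=0$ shows that $\Pi$ contains the linear space of all $[\omega,N(x)]$. Therefore $\Pi\supset K_{W}$, and then $d\xi(x)\id\in\Pi$ as well.

The real representation $\Lambda^{2}$ is irreducible in Lorentzian signature, so the tangent spaces of a nonzero orbit span it. The additive group generated by that orbit then has interior points, and is all of $\Lambda^{2}$. Hence $\Pi\supset\cT$.

As $\cE$ is finite dimensional, taking limits of difference quotients gives $\partial_{C}\psi\in\cE$ for all $C\in\cT$. Integrate from an invariant complement of $\cT$. This gives
\beq
\psi=f+p,
\eeq
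where $f$ is constant along $\cT$ and $p$ is a polynomial. Both are Lorentz invariant, and $N$ is a shift symmetry of $p$.

\textit{Lowering the degree.} Give weight one to $\omega$ and to each derivative acting on it, and weight zero to functions of $x$. Then $F$ has weight two. In the $\Gamma$-variation of a polynomial Lagrangian, terms in which a derivative hits a coefficient have lower weight. So if the Lagrangian is null, its top-weight part, with coefficients frozen at any point, is null on $V$.

Let $p_{k}$ be the leading homogeneous part of $p$, and suppose $k\geq2$. The part of $p(F+C)-p(F)$ of top weight $2k-1$ is $\partial_{[\omega,N]}p_{k}$. By freezing, linearity and Lorentz invariance, it is null for every constant element of $W$. By Lemma \ref{wz}, after subtracting a topological term, $p_{k}$ is constant along $K_{W}$. If $d\xi\equiv0$, we absorb it in $f$.

Otherwise $p_{k}(F+C)=p_{k}(F+d\xi\,\id)$. The top weight is now $2k-2$, and that part is $\partial_{d\xi\id}p_{k}$. By irreducibility, $\partial_{b\id}p_{k}$ is null for every constant $b\in\Lambda^{2}$. By Lemma \ref{null}(b), it is a sum of conjugation invariant polynomials of degree $k-1$, multiplied by forms of degree $n-2k+2$ that are linear and covariant in $b$. The only such forms are combinations of $b$ and $*b$. Thus
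\beq
\partial_{b\id}p_{k}=b\wedge\chi'(F)+c'\,{*b}\wedge\hat R ,
\eeq
where $\chi'$ is conjugation invariant and occurs only for $n=2k$, while $c'$ occurs only for $k=2$. Integrating in $\hat R$ gives
\beq
p_{k}(F)\simeq p_{k}(F_{0})+c\hat R^{2},\qquad c=0\ \text{ unless }k=2 .
\eeq
The first term is constant along $\cT$, and we absorb it in $f$.

By induction, and absorbing constants, we reach $p=p_{1}+c\hat R^{2}$ with $p_{1}$ linear. The shift changes the $\Gamma$-variation of $p_{1}$ by a traceless term, coming from $p_{1}([\omega,N])$. It changes that of $c\hat R^{2}$ by a pure trace proportional to $c\,d{*d\xi}$. Both changes must vanish. So $p_{1}$ vanishes on $K_{W}$. It also vanishes on $\Lambda^{2}\id$, since there is no invariant two-form. Altogether,
\beq
\psi\simeq f+c\hat R^{2},\qquad f\text{ constant along }\cT,\qquad c\,d{*d\xi}=0 . \label{final}
\eeq

\textit{Conclusion.} If $N_{0}\not\equiv0$, then (\ref{final}) and Lemma \ref{inv} give $\psi\simeq f(\hat R,H)$. If some value of $N_{0}$ lies outside $\Sigma$, they give $\psi\simeq f(\hat R)$. If $d\xi\not\equiv0$, then (\ref{final}) gives $\psi\simeq f(F_{0})+c\hat R^{2}$ with $c\,d{*d\xi}=0$. Topological terms vanish on curvatures of the form $\eta\wedge a$, so evaluation on $F=\eta\wedge\eta'\,\id$ shows that $c$ is determined by $\psi$. Thus $N_{0}$ and $\xi$ are both on the stated lists.

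Finally, add one of the Lagrangians $0$, $H_{abcd}H^{abcd}$, $R$ to one of $0$, $\hat R^{2}$, $(\hat R^{2})^{2}$, where $R$ is the Ricci scalar. Evaluation on curvatures $\eta\wedge a$ shows that these sums realize all nine cases for $n\geq4$. For $n=3$ one has $H=0$, and six remain.
\end{proof}

We record three consequences.

\begin{cor}
If $\psi$ is not constant on the curvatures $F^{ab}=t\,e^{a}\wedge e^{b}$, $t\in\mathbb{R}$, with $e^{a}$ the coframe, then all its shift symmetries are projective.
\end{cor}
Indeed, $\hat R$, $H$ and $F\wedge F$ vanish on these curvatures, and hence so do all topological terms. This covers every nonconstant smooth $f(R)$ and every nonconstant Metric-Affine Lovelock Lagrangian, including the Gauss-Bonnet term in four dimensions.

\begin{cor}
Consider the constrained vectorial transformations of \cite{ios},
\beq
N^{\lambda}{}_{\mu\nu}=\lambda_{1}\delta^{\lambda}_{\mu}v_{\nu}+\lambda_{2}\delta^{\lambda}_{\nu}v_{\mu}+\lambda_{3}v^{\lambda}g_{\mu\nu}, \label{cons}
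\eeq
with constants $\lambda_{i}$ not all zero, and put $\vartheta=n\lambda_{1}+\lambda_{2}+\lambda_{3}$. They are shift symmetries for all $v$ iff $\psi$ has the following form, up to a topological term:
\beq
\begin{array}{l|cc}
 & \vartheta=0 & \vartheta\neq0\\ \hline
\lambda_{2}=\lambda_{3}=0 & - & f(F_{0})\\
\lambda_{2}=\lambda_{3}\neq0\quad & \ f(\hat R,H)\ & f(H)\\
\lambda_{2}\neq\lambda_{3} & f(\hat R) & \mathrm{constant}
\end{array}
\eeq
\end{cor}
This follows because $\xi=\vartheta v/n$, while $N_{0}$ lies in $\Sigma$ iff $\lambda_{2}=\lambda_{3}$. The last entry contains the transformations of the second and third kind, in which only $\lambda_{2}$ or only $\lambda_{3}$ is nonzero. It also contains the Weyl transformations $\lambda_{1}=\lambda_{2}=-\lambda_{3}$.

\begin{cor}
Let $v=d\phi$ in (\ref{cons}), for a single function with $d\phi\not\equiv0$. For $\lambda_{2}=\lambda_{3}=0$ the shift is always a symmetry. For $\lambda_{2}=\lambda_{3}\neq0$ it is one iff $\psi\simeq f(\hat R,H)$. For $\lambda_{2}\neq\lambda_{3}$ it is one iff $\psi\simeq f(\hat R)$.
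\end{cor}

\section{Applications to Gravity}

\subsection{Invariant Theories}

Let us add an arbitrary smooth Lorentz invariant potential for torsion and non-metricity,
\beq
S_{G}=\int d^{n}x\sqrt{-g}\,\big[\psi(F)+U(L)\big]. \label{SG}
\eeq
This class contains the quadratic actions of \cite{ios,ps,bz}. Let $\ell$ be the linear term in the Taylor expansion of $\psi$ at $F=0$.

\begin{prop}
Let $W\subset\gl\otimes\Lambda^{1}$ be any Lorentz invariant subspace. The action (\ref{SG}) is invariant under all compactly supported shifts with values in $W$ iff the following hold.
\begin{enumerate}
\item The function $U(L)+\ell(L\wedge L)$ is constant along $W$.
\item If some element of $W$ has $\xi\neq0$, then $\psi-\ell\simeq f(F_{0})$.
\item If some element of $W$ has $N_{0}\neq0$, then $\psi-\ell\simeq f(\hat R,H)$.
\item If some element of $W$ has $N_{0}\notin\Sigma$, then $\psi-\ell\simeq f(\hat R)$.
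\end{enumerate}
\end{prop}

\begin{proof}
We use the criterion of \cite{ios}. Invariance is equivalent to the vanishing of the $\Gamma$-variation contracted with every element of $W$, for all $\Gamma$, as one sees by integrating along $\Gamma+tN$.

By (\ref{post}), $\ell(F)$ differs from $\ell(L\wedge L)$ by a divergence and a purely metric term. So the $\Gamma$-variation of $\ell+U$ is the gradient of the function in item 1, which is algebraic in $L$. The $\Gamma$-variation of $\psi-\ell$ vanishes on flat connections. A locally flat connection $\omega=\Lambda^{-1}d\Lambda$, with $\Lambda$ a matrix-valued function, can take any value at a given point. Hence the criterion holds for (\ref{SG}) iff it holds separately for $\ell+U$ and for $\psi-\ell$. The first condition is item 1. By the Theorem and Section III, the second is equivalent to items 2--4.
\end{proof}

\textbf{Example-Application.} Take $\psi$ quadratic. For transformations of the second or third kind, items 2 and 4 leave only topological curvature-squared terms, as found in \cite{ps}. For the extended projective transformations, items 2 and 3 leave $H_{abcd}H^{abcd}$. For the iso-Weyl transformations, item 4 leaves $\hat R^{2}$. These are the terms found in \cite{bz}.

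The Proposition shows that, for actions (\ref{SG}), there is no third non-projective possibility. This holds for tensorial as well as vectorial shifts, in every dimension $n\geq3$ and at every order in curvature. It supports the conjecture of \cite{bz} at the level of the allowed curvature terms. We do not analyse particle spectra here.

\subsection{Constraints on the Matter Sector}

When matter is added to the curvature action (\ref{J}), the connection equation makes $\Psi_{\lambda}{}^{\mu\nu}$ proportional to $\sqrt{-g}\,\Delta_{\lambda}{}^{\mu\nu}$, where $\Delta$ is the hypermomentum. Every linear identity obeyed by $\Psi$ is then imposed on matter. Put
\beq
\Delta_{(1)}^{\nu}=\Delta_{\lambda}{}^{\lambda\nu},\qquad\bar\Delta_{\lambda}{}^{\mu\nu}=\Delta_{\lambda}{}^{\mu\nu}-\tfrac1n\delta_{\lambda}^{\mu}\Delta_{(1)}^{\nu}.
\eeq
The symmetries of Section III give the constraints
\beq
\begin{array}{ll}
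\partial_{\mu}\big(\sqrt{-g}\,\Delta_{(1)}^{\mu}\big)=0\qquad & \text{always},\\[2pt]
\Delta_{(1)}^{\mu}=0 & \text{in case (B1)},\\[2pt]
\bar\Delta^{(\lambda\mu\nu)}=0 & \text{in case (A2)},\\[2pt]
\bar\Delta^{\lambda\mu\nu}=0 & \text{in case (A1)}.
\end{array} \label{list}
\eeq
The Theorem implies that this list is complete.

\begin{prop}
Fix $g$. Let $\mathcal{D}$ be a linear differential operator of any order, with smooth coefficients independent of $\Gamma$, such that $\mathcal{D}\Psi=0$ for all $\Gamma$. Then $\mathcal{D}(\sqrt{-g}\,\Delta)=0$ for every smooth $\Delta$ that satisfies the applicable constraints in (\ref{list}).
\end{prop}

\begin{proof}
Let $u$ be a test field supported in a small ball, and put $N=\mathcal{D}^{\dagger}u$, with $\mathcal{D}^{\dagger}$ the formal adjoint. Then $\int\Psi_{\lambda}{}^{\mu\nu}N^{\lambda}{}_{\mu\nu}=0$ for all $\Gamma$. Integrating along $\Gamma+tN$ shows that $N$ is a shift symmetry, so the Theorem applies. In each of the cases (A1)--(A3), the contraction of $\Delta$ with $N_{0}$ vanishes. In case (B1) so does its contraction with $\xi\id$.

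In case (B2), $d\xi$ solves the vacuum Maxwell equations and has compact support in a small globally hyperbolic neighbourhood. It vanishes by uniqueness for the Cauchy problem. So in both (B2) and (B3), $\xi=d\phi$ with $\phi$ compactly supported. Its contribution to $\int\sqrt{-g}\,\Delta_{\lambda}{}^{\mu\nu}N^{\lambda}{}_{\mu\nu}$ vanishes by the first line of (\ref{list}). This integral is therefore zero for every $u$, which is the claim.
\end{proof}

In \cite{ios} it was asked what significance should be given to constraints such as the vanishing of the second or third trace of $\Delta$, or the Weyl-matter relation $\Delta_{(1)}^{\mu}+\Delta_{(2)}^{\mu}-\Delta_{(3)}^{\mu}=0$ among the three traces. By Corollary 2, a curvature action obeys one of these identities only if its connection variation is zero altogether. By Proposition 1, an action (\ref{SG}) obeys one only if it is affine in the curvature, up to a topological term. Its $\Gamma$-variation is then algebraic in the connection.

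\section{Conclusions}

The criterion of \cite{ios} tests whether a given action is invariant under a given class of shifts. For curvature actions we have found all the actions and all the shifts. One symmetry that is non-projective at one point already forces a local symmetry under all $\Sigma$-valued shifts. It also reduces the Lagrangian to a function of $\hat R$ and $H$, up to a topological term. The only symmetries that require a field equation for their parameter are the Maxwell shifts of case (B2). The classification of algebraic gauge symmetries extends to any added potential for torsion and non-metricity.

Both geometric hypotheses are needed. In two dimensions the Einstein-Hilbert action has a non-projective symmetry \cite{deser,ios2d}. In four Euclidean dimensions, a shift with values in the self-dual rotation generators leaves unchanged the part of $F$ along the anti-self-dual generators, so every function of that part is invariant.

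Our result assumes that $\psi$ is smooth on the whole curvature space. It does not cover mixed couplings of curvature to torsion or non-metricity, derivatives of the curvature, or transformations that depend on the connection itself, such as those of \cite{sauro}. Any further symmetry of an unconstrained connection must be sought outside the class treated here.

\end{document}
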